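\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\title{The steady state configurational distribution of the FENE dumbbell model in fast flows: an exact shear solution and the stress for arbitrary velocity gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stress in a dilute polymer solution is an average over the configurational distribution of its molecules. For finitely extensible nonlinear elastic (FENE) dumbbells in a steady homogeneous flow, this distribution is known to exist and to be unique. We determine its behavior in fast flows. In simple shear the rescaled distribution converges to an explicit measure, which does not depend on the spring law and gives about 47\% of its mass to fully stretched molecules. This proves the shear-thinning exponents $-2/3$ for the viscosity and $-4/3$ for the first normal stress coefficient, and gives both prefactors in closed form. For a general velocity gradient the stress grows with exponent $1$, $4/5$ or $2/3$, or stays bounded, according to the Jordan form of the gradient. We find its leading term whenever it grows, and for all two-dimensional flows. We also prove that the Peterlin closure gives the mean spring stiffness up to a factor depending only on the dimension, and that the two shear exponents persist for bead-spring chains.
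\end{abstract}

\begin{flushleft}
Keywords: FENE dumbbells; Fokker--Planck--Smoluchowski equation; fast flows; shear thinning; Peterlin closure; integrated Brownian motion.
\end{flushleft}

\section{Introduction}

A polymer molecule in solution is stretched by the flow, pulled back by entropic elasticity and shaken by thermal noise. In a slow flow it remains a coil. In a fast flow it can approach its contour length, and the fact that it cannot stretch further then governs the rheology. In particular, the viscosity falls as the shear rate rises.

The simplest kinetic model of this effect is Warner's FENE dumbbell \cite{war,bird}, in which two beads are joined by a spring of bounded length. We measure the connector vector $x$ in units of the maximal length, so that $x\in\Omega=B(0,1)\subset\R^n$, $n=2,3$. In a steady homogeneous incompressible flow its probability density solves
\begin{equation}\label{fp}
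\nabla\cdot\big[\nabla\psi+\lambda(x)\,x\,\psi-\kappa x\,\psi\big]=0\ \text{ in }\Omega,\qquad \psi\ge0,\qquad\int_\Omega\psi\ud x=1.
\end{equation}
Here $\lambda$ is the stiffness of the spring. For the FENE law,
\begin{equation}\label{fene}
\lambda(x)=\frac{b}{1-|x|^2},
\end{equation}
where $b$ is the extensibility parameter. The traceless matrix $\kappa$ is the velocity gradient multiplied by $2bt_H$, where $t_H$ is the relaxation time of the spring. We write $\av{\cdot}$ for the mean with respect to $\psi$. In units of $n_pk_BT$, with $n_p$ the number density of the polymers, the extra stress is
\begin{equation}\label{stress}
S=\av{\lambda\,x\otimes x}-\Id .
\end{equation}
The goal of this paper is to find $\psi$ and $S$ when $\kappa$ is large.

Ciuperca and Palade \cite{cp} proved that \eqref{fp}--\eqref{fene} has a unique solution for every $\kappa$, when $b\ge16$. They closed their paper by asking for asymptotic solutions at large velocity gradients. Related existence results and convergence to the steady state are in \cite{jllo,acm,chupin}, and slow flow expansions are in \cite{bird,dlp}. The solution is explicit for symmetric or antisymmetric $\kappa$. For general flows it is not, as is recalled in \cite{pg}. Fast shear asymptotics are available for \emph{rigid} dumbbells \cite{ott,cp2}.

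For FENE dumbbells in fast shear, the exponents $-2/3$ and $-4/3$ are familiar from numerical work and scaling arguments; see \cite{fan,ho,dsg,cpt}. They also follow from the Peterlin closure (FENE-P), which replaces $\lambda(x)$ by a constant \cite{bird,ym}. That closure is uncontrolled and is known to distort the distribution \cite{keu}. We know of no earlier proof of these exponents for \eqref{fp}, and of no determination of the prefactors or of the limit distribution.

In a fast flow the spring acts as an inextensible string, slack or taut, a picture that is common in the physical literature (see for instance \cite{hinch}). In shear, the extension along the flow then behaves as an integrated Brownian motion between two walls, to which it sticks while the string is taut. Randomly accelerated particles with inelastic walls are studied in \cite{bfg,bertoin}. The dynamics on the wall is different here, because the tension also damps the transverse coordinate. We solve the resulting stationary problem exactly, by reducing it to an Abel equation and using Carleman's complex variable method \cite{car}. For other flows we use that the spring force is radial, so that its accumulated effect is essentially the running maximum of a solution of a linear equation.

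The rest of the paper is arranged as follows:
\begin{itemize}
\item Section \ref{main} states the results;
\item Section \ref{prel} contains basic identities, a scaling lemma, and the solution of the limit problem for shear;
\item Section \ref{proof} proves the theorems.
\end{itemize}

\section{Functional framework. Presentation of the main results}\label{main}

Throughout, $\lambda:\Omega\to[0,\infty)$ is a fixed radial, locally Lipschitz function such that
\begin{equation}\label{hyp}
\liminf_{|x|\to1}\,(1-|x|^2)\lambda(x)>2 .
\end{equation}
This covers \eqref{fene} with $b>2$, and also the usual inverse Langevin and wormlike chain laws. We set $\omega(\eta)=\max_{|x|\le1-\eta}\lambda(x)$. Equation \eqref{fp} is understood in the sense of distributions. It has a unique solution $\psi_\kappa$ (Lemma \ref{basic}), which is therefore the solution of \cite{cp} when the latter applies. For a matrix $A$, $|A|$ is the Frobenius norm, $\sym A=(A+A^T)/2$, and $a(A)$ is the largest real part of an eigenvalue. Convergence of measures is weak convergence.

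For $s,v>0$ put
\[
K(s,v)=\frac{v\,s^{-4/3}}{3^{2/3}\Gamma(1/3)}\exp\Big(-\frac{v^3}{9s}\Big),\qquad
J_s=\int_0^1t^{-1/2}(6-5t^3)^{-s}\ud t,
\]
\[
c_0=\frac1{2\sqrt{2\pi}\,(1+J_{1/2})},\qquad c_1=\frac{18^{1/6}\,\Gamma(2/3)}{3\sqrt\pi}\,c_0 .
\]
Let $\nu_*$ be the measure on $[-1,1]\times\R$ which is invariant under $(u,v)\mapsto(-u,-v)$, does not charge $\{v=0\}$, and on $\{v>0\}$ equals $p(u,v)\ud u\ud v+\delta_1(\mathrm du)\,g(v)\ud v$, where
\begin{equation}\label{pg}
p(u,v)=c_1\int_{-1}^u(1-z^2)^{-5/6}K(u-z,v)\ud z,\qquad
g(v)=c_0\int_0^vz^{-1/2}e^{(5z^3-6v^3)/18}\ud z .
\end{equation}

\begin{theorem}[Exact solution for fast shear]\label{shear}
Let $\kappa x=\gamma x_2e_1$ and $\gamma\to+\infty$. The law of $(x_1,\gamma^{1/3}x_2)$ under $\psi_\kappa$ converges to $\nu_*$, and $x_3\to0$ in probability if $n=3$. Moreover
\[
S_{12}\sim\sigma_1\gamma^{1/3},\qquad S_{11}\sim\sigma_2\gamma^{2/3},
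\]
where
\[
\sigma_1=\tfrac23\,18^{1/6}\,\Gamma(\tfrac16)\,c_0\approx0.6301,\qquad
\sigma_2=\tfrac23\,18^{5/6}\,\Gamma(\tfrac56)\,J_{5/6}\,c_0\approx0.4755 .
\]
All entries of $S$ other than $S_{11}$ and $S_{12}=S_{21}$ vanish. The mass of the fully stretched configurations is $\nu_*\{|u|=1\}=J_{1/2}/(1+J_{1/2})\approx0.474$.
\end{theorem}

\begin{remark}\rm
For FENE springs at shear rate $\dot\gamma$ one has $\gamma=2b\,\mathrm{Wi}$, with $\mathrm{Wi}=t_H\dot\gamma$. The polymer viscosity and the first normal stress coefficient therefore satisfy
\[
\frac{\eta_p}{n_pk_BT\,t_H}\sim\sigma_1(2b)^{1/3}\,\mathrm{Wi}^{-2/3},\qquad
\frac{\Psi_1}{n_pk_BT\,t_H^2}\sim\sigma_2(2b)^{2/3}\,\mathrm{Wi}^{-4/3}.
\]
The Peterlin closure gives $2^{-2/3}\approx0.6300$ in place of $\sigma_1$ and $2^{-1/3}\approx0.7937$ in place of $\sigma_2$. Its limiting viscosity is thus correct to within $0.1\%$, while its normal stress is too large by about $67\%$. The decimal values come from the series $J_s=2\cdot6^{-s}\sum_{k\ge0}\frac{(s)_k(5/6)^k}{k!\,(6k+1)}$, where $(s)_k=s(s+1)\cdots(s+k-1)$.
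\end{remark}

Next let $\kappa=WA$, where $A\neq0$ is traceless and $W\to+\infty$. Either $a(A)>0$, or $A$ is nilpotent, or $A$ is diagonalizable with imaginary spectrum. The first case is that of the strong flows of \cite{orl}.

Suppose $a=a(A)>0$. Let $E$ be the real subspace spanned by the real and imaginary parts of the eigenvectors whose eigenvalue has real part $a$. For $y\in E$ put $\|y\|_A=\sup_{r\ge0}|e^{-rA}y|$. Define a probability measure $\pi_A$ as follows.
\begin{itemize}
\item If $E$ is a line, spanned by a unit vector $e$, then $\pi_A=(\delta_e+\delta_{-e})/2$.
\item If $E$ is the plane of a pair $a\pm i\beta$, $\beta>0$, then $\pi_A$ is the law of $e^{sA}y/\|e^{sA}y\|_A$, where $y\in E\setminus\{0\}$ is fixed and $s$ is uniform in $[0,2\pi/\beta]$.
\item If $E$ is a plane on which $A=a\,\Id$, then $\pi_A$ is uniform on the unit circle of $E$.
\end{itemize}

\begin{theorem}[Arbitrary fast flows]\label{all}
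Let $\kappa=WA$ and $W\to+\infty$.
\begin{itemize}
\item[(i)] If $a(A)>0$, then $\psi_\kappa\to\pi_A$, $S/W\to\sym\int Ay\otimes y\ud\pi_A(y)$, and $\tr S\sim a(A)W$.
\item[(ii)] If $A^3=0\ne A^2$, then $S/|\kappa^2|^{2/5}\to\sigma_3\,e\otimes e$. Here $e$ is a unit vector in $\ker A$, and $\sigma_3>0$ depends neither on $A$ nor on $\lambda$. In suitably rescaled coordinates $\psi_\kappa$ converges to the unique invariant law of the process \eqref{lim}, with the matrices \eqref{rank2}.
\item[(iii)] If $A^2=0$, the flow is a simple shear, and Theorem \ref{shear} applies with $\gamma=|\kappa|$.
\item[(iv)] In the remaining case $S$ stays bounded. If $n=2$, choose orthonormal coordinates in which $e^{sA}$ preserves $H=x_1^2+\alpha x_2^2$, with $\alpha\ge1$. Let $\bar\lambda(h)$ be the time average of $\lambda$ on the orbit $\{H=h\}$. Then $\psi_\kappa$ converges to the probability measure
\[
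\pi=c\,\mathbf 1_{\{H<1\}}\exp\Big(-\frac1{1+\alpha}\int_0^H\bar\lambda(h)\ud h\Big)\ud x .
\]
For \eqref{fene} the exponential is proportional to $(\sqrt{1-H}+\sqrt{\alpha-H})^{2b\sqrt\alpha/(1+\alpha)}$. If $\alpha=1$ then $S=0$. If $\alpha>1$ then
\[
S\to\int\lambda\,x\otimes x\ud\pi+\Big(1+\alpha-\int\lambda H\ud\pi\Big)e_1\otimes e_1-\Id .
\]
\end{itemize}
\end{theorem}

The third result holds for all $\kappa$, large or not, and in every dimension $n\ge2$. For $\Lambda>a(\kappa)$ let
\[
\cI(\Lambda)=\int_0^\infty e^{-2\Lambda t}|e^{t\kappa}|^2\ud t .
\]
This function decreases from $+\infty$ to $0$, and $2\cI(\Lambda)$ is the mean square length of a Hookean dumbbell of stiffness $\Lambda$. Define $\Lambda_\kappa$ by $2\cI(\Lambda_\kappa)=1$. The FENE-P stiffness $\Lambda_P$ is defined by $\Lambda_P\,(1-2\cI(\Lambda_P))=b$.

\begin{theorem}[Uniform comparison with the Peterlin closure]\label{unif}
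For every traceless $\kappa$,
\begin{equation}\label{two}
\frac{\Lambda_\kappa}{10n+5}\le\av\lambda\le(8n+2)\Lambda_\kappa+\omega(1/2).
\end{equation}
For the FENE law with any $b>2$,
\[
\frac{\Lambda_P}{5(2n+1)^2}\le\av\lambda\le(8n+4)\Lambda_P .
\]
\end{theorem}

Finally, consider a free-draining chain of $N\ge2$ springs $x^1,\dots,x^N\in\Omega$. Let $(R_{ij})$ be the Rouse matrix \cite{bird}, or any symmetric positive definite matrix. Put $\lambda_i=\lambda(x^i)$ and
\[
\cL_Nf=\sum_i\kappa x^i\cdot\nabla_if+\sum_{i,j}R_{ij}\big(\nabla_i\cdot\nabla_jf-\lambda_jx^j\cdot\nabla_if\big).
\]
By a steady state we mean a probability measure on $\Omega^N$ such that $\sum_i\av{\lambda_i}<\infty$ and $\av{\cL_Nf}=0$ for all $f\in C^2(\R^{nN})$. Its stress is $S=\sum_i\av{\lambda_i\,x^i\otimes x^i}-N\,\Id$.

\begin{theorem}[Chains]\label{chain}
There is a constant $C=C(R,\lambda,n)$ such that, for $\kappa x=\gamma x_2e_1$ with $\gamma\ge C$, every steady state satisfies
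\[
C^{-1}\gamma^{1/3}\le S_{12}\le C\gamma^{1/3},\qquad C^{-1}\gamma^{2/3}\le S_{11}\le C\gamma^{2/3}.
\]
\end{theorem}

\section{Several preliminary results}\label{prel}

\subsection{Basic facts}

Let $B$ be a standard Brownian motion in $\R^n$. The diffusion
\begin{equation}\label{sde}
\mathrm dX_t=\big(\kappa-\lambda(X_t)\big)X_t\ud t+\sqrt2\ud B_t
\end{equation}
has the generator $\cL=\Delta+(\kappa x-\lambda x)\cdot\nabla$. The next lemma is standard.

\begin{lemma}\label{basic}
Problem \eqref{fp} has a unique solution. It is even, and it is the invariant density of \eqref{sde}. One has $\av\lambda<\infty$, $\av{\cL f}=0$ for all $f\in C^2(\overline\Omega)$, and
\begin{equation}\label{gie}
S=\sym\big(\kappa\av{x\otimes x}\big).
\end{equation}
For any family of matrices $\kappa$ along which $\av\lambda\to\infty$,
\begin{equation}\label{taut}
\av{\lambda(1-|x|^2)}=o(\av\lambda),\qquad\tr S\sim\av\lambda .
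\end{equation}
\end{lemma}

\begin{proof}
For $\varphi=-\log(1-|x|^2)$ we have
\[
\cL\varphi=\frac{2n+2x\cdot\kappa x}{1-|x|^2}+\frac{2|x|^2\big(2-(1-|x|^2)\lambda\big)}{(1-|x|^2)^2},
\]
which tends to $-\infty$ at $\partial\Omega$ by \eqref{hyp}. By Khasminskii's criteria \cite{khas}, $X$ never reaches $\partial\Omega$ and has a unique invariant probability measure, which has a density. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{ek}, any probability measure that annihilates $\cL C_c^\infty(\Omega)$ is invariant. This gives existence and uniqueness, and hence evenness.

It\^o's formula for $|X|^2$ shows that $\av{\lambda|x|^2}<\infty$, so $\av\lambda<\infty$. It then gives $\av{\cL f}=0$ for $f\in C^2(\overline\Omega)$. The choice $f=x_ix_j$ yields the Giesekus formula \eqref{gie}. Finally, $\av{\lambda(1-|x|^2)}\le\omega(\eta)+2\eta\av\lambda$ for every $\eta\in(0,1)$, which implies \eqref{taut}.
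\end{proof}

\begin{lemma}\label{gram}
For $\Lambda>a(\kappa)$ let $P=\int_0^\infty e^{-2\Lambda t}e^{t\kappa^T}e^{t\kappa}\ud t$ and $Q(x)=x\cdot Px$. Then
\[
\cL Q=2(\Lambda-\lambda)Q-|x|^2+2\cI(\Lambda),\qquad Q(x)\ge\frac{|x|^2}{2n\Lambda},\qquad
\cI\big((2n+1)\Lambda\big)\le\tfrac12\cI(\Lambda).
\]
\end{lemma}

\begin{proof}
We have $\tr P=\cI(\Lambda)$ and $(\kappa-\Lambda)^TP+P(\kappa-\Lambda)=-\Id$, which give the first formula. Multiply this matrix equation by $P^{-1}$ and take the trace. Since $\tr\kappa=0$ we get $\tr P^{-1}=2n\Lambda$, and the second claim follows. Apply it to the columns of $e^{t(\kappa-\Lambda)}$ and sum, to obtain $e^{-2\Lambda t}|e^{t\kappa}|^2\le2n\Lambda\,\cI(\Lambda)$. Multiplying by $e^{-4n\Lambda t}$ and integrating gives the third claim.
\end{proof}

\subsection{Scaling limits of the dumbbell process}

Put $\rho_t=\exp\int_0^t\lambda(X_s)\ud s$. Then $\mathrm d(\rho X)=\kappa\rho X\ud t+\sqrt2\rho\ud B$. The following bound shows why the spring law disappears on short time scales.

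\begin{lemma}\label{path}
Let $M_t=\max(1,\sup_{s\le t}|\rho_sX_s|)$. For every $\eta\in(0,1)$,
\[
M_t\le\rho_t\le(1-\eta)^{-1}e^{\omega(\eta)t}M_t .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $|X|<1$ and $\rho$ is nondecreasing. Let $s$ be the last time in $[0,t]$ at which $|X_s|\ge1-\eta$, with $s=0$ if there is none. Then $\rho_s\le M_t/(1-\eta)$ and $\rho_t\le\rho_se^{\omega(\eta)t}$.
\end{proof}

Consider a family $\kappa=\kappa_W$, numbers $\tau=\tau_W\to\infty$ and invertible diagonal matrices $D_W$. Assume that, as $W\to\infty$,
\begin{equation}\label{scal}
D_W\to D,\qquad A_W:=\tau^{-1}D_W^{-1}\kappa D_W\to A_\infty,\qquad\Sigma_W:=\tau^{-1/2}D_W^{-1}\to\Sigma .
\end{equation}
Assume also \emph{observability}: if $De^{sA_\infty}z=0$ for all $s$, then $z=0$.

Let $X$ be stationary, let $Z_s=D_W^{-1}X_{s/\tau}$, and let $\pi_W$ be the law of $Z_s$. From now on $\rho$ and $B$ refer to the new time $s$, and $V=\rho Z$. Thus $\mathrm dV=A_WV\ud s+\sqrt2\rho\,\Sigma_W\ud B$. The limit equation is
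\begin{equation}\label{lim}
\mathrm dV^z=A_\infty V^z\ud s+\sqrt2\rho^z\Sigma\ud B,\qquad
\rho^z_s=\max\Big(1,\sup_{r\le s}|DV^z_r|\Big),\qquad V^z_0=z,\qquad Z^z=\frac{V^z}{\rho^z}.
\end{equation}
Its coefficients are Lipschitz functionals of the path. It therefore has a unique solution, and $z\mapsto(V^z,\rho^z)$ is Lipschitz in mean square on bounded time intervals. The process $V^z_{s+\cdot}/\rho^z_s$ solves the same equation starting from $Z^z_s$. Hence $Z^z$ is a Feller Markov process on $\{|Dz|\le1\}$.

\begin{lemma}\label{scaling}
Under these assumptions the following hold as $W\to\infty$.
\begin{itemize}
\item[(a)] Every moment of $\pi_W$ stays bounded.
\item[(b)] $\E\sup_{s\le T}\big(|V_s-V_s^{Z_0}|^2+|\rho_s-\rho_s^{Z_0}|^2\big)\to0$ for every $T$.
\item[(c)] If $\pi_W\to\pi$ along a sequence, then $\pi$ is invariant for $Z^z$. Along that sequence, for every $s>0$,
\[
\frac{\av\lambda}\tau\to\frac1s\int\E\log\rho^z_s\ud\pi(z),\qquad
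\frac S\tau\to\sym\int DA_\infty z\otimes Dz\ud\pi(z).
\]
\item[(d)] If the ranges of the matrices $A_\infty^k\Sigma$, $k\ge0$, span $\R^n$, then $Z^z$ has only one invariant probability measure.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G_s=\sqrt2\int_0^se^{-rA_W}\Sigma_W\ud B_r$ and $G^*=\sup_{s\le1}|G_s|$. All moments of $G^*$ stay bounded. We have $V_s=e^{sA_W}(Z_0+\int_0^s\rho\ud G)$. Since $\rho$ is nondecreasing, an integration by parts gives $|\int_0^s\rho\ud G|\le2\rho_1G^*$ for $s\le1$. By observability and $|D_WV_s|\le\rho_s$, for large $W$,
\[
|Z_0|\le C\sup_{s\le1}|D_We^{sA_W}Z_0|\le C\rho_1(1+G^*).
\]
Hence $|Z_1|=|V_1|/\rho_1\le C(1+G^*)$, and $Z_1$ has law $\pi_W$.

(b) By Lemma \ref{path}, $\rho_s=(1+o(1))\max(1,\sup_{r\le s}|D_WV_r|)$, with a deterministic bound on the error for $s\le T$. The coefficients of the equation for $V$ thus differ from those of \eqref{lim} by $o(1)(1+\sup_{r\le s}|V_r|)$. Doob's and Gronwall's inequalities, with (a), first bound $\E\sup_{s\le T}|V_s|^2$ and then give (b).

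(c) By (b), $Z_s-Z_s^{Z_0}\to0$ in probability, so $\pi$ is invariant by the Feller property. Stationarity gives $s\av\lambda/\tau=\E\log\rho_s$, and the logarithm is Lipschitz on $[1,\infty)$. This proves the first limit. The second follows from \eqref{gie} and (a).

(d) Fix $z$. By Kalman's criterion there is a continuous control $c$ such that $y'=A_\infty y+\Sigma c$, $y(0)=z$, $y(1)=0$. Put $r_s=\max(1,\sup_{[0,s]}|Dy|)$ and $h_s=\int_0^sc/(\sqrt2r)$. The event $\{\sup_{[0,1]}|B-h|\le\eta\}$ has positive probability. On it, an integration by parts gives
\[
\sqrt2\int_0^s\rho^z\ud B=\int_0^s\frac{\rho^z}{r}\,c+O(\eta\rho^z_s).
\]
Since $|\rho_s^z-r_s|\le C\sup_{[0,s]}|V^z-y|$, Gronwall's lemma gives $\sup_{[0,1]}|V^z-y|\le C\eta$ for small $\eta$. Thus $|Z_1^z|\le C\eta$. It follows that every invariant probability measure charges every neighborhood of $0$.

For $z$ and $s>0$ small, $Z^z_s$ coincides with probability at least $9/10$ with the solution obtained by setting $\rho^z\equiv1$. That solution is a nondegenerate Gaussian vector, whose law is continuous in $z$ in total variation. So for some $s$, the laws of $Z^z_s$ with $z$ near $0$ are within total variation distance $1/2$ of each other. Two invariant probability measures therefore cannot be mutually singular. If there were two distinct ones, the normalized positive and negative parts of their difference would be such a pair.
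\end{proof}

\subsection{The limit problem for shear flow}

Call $f(u,v)$ \emph{admissible} if $f\in C^1(\R^2)$, $f_{vv}$ is continuous, and $f,f_u,f_v,f_{vv}$ are $O(1+v^2)$ locally uniformly in $u$.

\begin{proposition}\label{key}
Let $\nu$ be a probability measure on $[-1,1]\times\R$ and $m$ a finite nonnegative measure on $\{-1,1\}\times\R$. Assume that both are even and have finite fourth moments, and that for all admissible $f$
\begin{equation}\label{bar}
\int(vf_u+f_{vv})\ud\nu=\int(uf_u+vf_v)\ud m .
\end{equation}
Then $\nu=\nu_*$ and $m=uv\,\mathbf 1_{\{|u|=1\}}\nu_*$. Moreover $\frac12\int v^2\ud\nu=\sigma_1$, $\int uv\ud\nu=\sigma_2$ and $\nu\{|u|=1\}=J_{1/2}/(1+J_{1/2})$.
\end{proposition}

\begin{proof}
{\bf Step 1} (The walls). Take $f=\eta\,\zeta((1-u)/\eta)\,\theta(v)$, where $\zeta,\theta\in C_c^\infty(\R)$, $\zeta(0)=0$ and $\zeta'(0)=1$. Letting $\eta\to0$ gives $m=v\nu$ on $\{u=1\}$. By symmetry $m=uv\,\mathbf 1_{\{|u|=1\}}\nu$. Since $m\ge0$, the parts of $\nu$ and $m$ on the walls are carried by $\{|u|=1,\ uv\ge0\}$.

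\smallskip\noindent
{\bf Step 2} (The trace on $v=0$). Let $\vartheta$ be a smooth even probability density with compact support and $\vartheta(0)>0$. Define $\theta_\eta$ by $\theta_\eta''=2\eta^{-1}\vartheta(v/\eta)$ and $\theta_\eta(0)=\theta_\eta'(0)=0$. Then $|\theta_\eta'|\le1$, and both $\theta_\eta$ and $v\theta_\eta'$ tend to $|v|$. By \eqref{bar}, $\int\theta_\eta''\ud\nu\le\int|v|\ud m$. Hence $\nu\{v=0\}=0$, and along some sequence $\eta\to0$ the $u$-marginal of $\frac12\theta_\eta''\nu$ converges to a finite, even, nonnegative measure $\ell$ on $[-1,1]$.

Let $f$ be continuous and smooth on each of the closed half planes $\{\pm v\ge0\}$. Assume that it has the growth of an admissible function and that $f_{vv}(u,0\pm)=0$. Put $j(u)=f_v(u,0+)-f_v(u,0-)$. Then $f-\frac12j(u)|v|$ and $\frac12j(u)\theta_\eta(v)$ are admissible. Apply \eqref{bar} to their sum and let $\eta\to0$. This gives
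\begin{equation}\label{bar2}
\int(vf_u+f_{vv})\ud\nu+\int j\ud\ell=\int(uf_u+vf_v)\ud m .
\end{equation}

\smallskip\noindent
{\bf Step 3} (Test functions that vanish on the support of $m$). Let $Y_t=v+\sqrt2B_t$, with $B$ a real Brownian motion. Let $T$ be the first zero of $Y$, and $U_t=\int_0^tY_s\ud s$. For $v>0$, the variable $U_T$ has density $K(\cdot,v)$. This is classical \cite{lef}. It can be checked by It\^o's formula, since $vK_s=K_{vv}$ and the probability density $K(\cdot,v)$ tends to $\delta_0$ as $v\to0$.

For $\phi\in C_c^\infty((-1,1))$ and $\chi\in C_c^\infty((-1,1)\times(0,\infty))$ define
\[
f(u,v)=\E\Big[\phi(u+U_T)+\int_0^T\chi(u+U_t,Y_t)\ud t\Big].
\]
By the Feynman--Kac formula, the Fourier transform of $f$ in $u$ solves $\hat f_{vv}+i\xi v\hat f=-\hat\chi$ for $v\neq0$, with $\hat f(\xi,0)=\hat\phi(\xi)$. The mean time spent by $Y$ in a compact set before $T$ is bounded uniformly in $v$. So $|\hat f|\le|\hat\phi|+C\sup_v|\hat\chi|$, which decays rapidly in $\xi$. Consequently $f$ is smooth on both closed half planes, its $u$-derivatives are bounded, and
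\[
vf_u+f_{vv}=-\chi .
\]
In particular $f_{vv}(u,0\pm)=0$, and $f_{vv}$ and $f_v$ are $O(1+|v|)$. Thus \eqref{bar2} applies.

Before time $T$, the process $U$ is monotone and has the sign of $v$. So $f=0$ if $v\ge0$ and $u$ is near $1$, and also if $v\le0$ and $u$ is near $-1$. By Step 1 the right side of \eqref{bar2} vanishes, and
\begin{equation}\label{dual}
\int\chi\ud\nu=\int j\ud\ell .
\end{equation}
The jump is
\begin{equation}\label{jump}
j(u)=\frac1{3^{2/3}\Gamma(1/3)}\int_\R\frac{\phi(u+s)-\phi(u)}{|s|^{4/3}}\ud s+\int_0^\infty\!\!\int_0^\infty\chi(u+s,v)K(s,v)\ud s\ud v .
\end{equation}
Indeed, the first term comes directly from the formula for $K$. For the second, take $\phi=0$, so that $f=0$ for $v\le0$. The function $k(\xi,v)=\int_0^\infty e^{i\xi s}K(s,v)\ud s$ solves $k_{vv}+i\xi vk=0$, with $k(\xi,0)=1$. For $v$ beyond the support of $\chi$, the strong Markov property shows that $k$ and $\hat f$ are linearly dependent, so their Wronskian vanishes there. Green's identity then gives $\hat f_v(\xi,0+)=\int_0^\infty k\hat\chi\ud v$, which is the second term.

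\smallskip\noindent
{\bf Step 4} (Identification of $\ell$). Take $\chi=0$ in \eqref{dual} and integrate by parts in \eqref{jump}. We find $\int\phi'h\ud z=0$ for all $\phi$, where
\[
h(z)=\int\sgn(z-u)\,|z-u|^{-1/3}\ud\ell(u).
\]
So $h$ is constant almost everywhere in $(-1,1)$. It is odd, and therefore zero.

Suppose $\ell\ne0$, and let $F(z)=\int(z-u)^{-1/3}\ud\ell(u)$ for $\operatorname{Im}z>0$, with the principal branch. Then $\arg F$ is harmonic, with values in $(-\pi/3,0)$. For almost every real $z$, dominated convergence gives
\[
F(z+i0)=\int_{u<z}|z-u|^{-1/3}\ud\ell+e^{-i\pi/3}\int_{u>z}|z-u|^{-1/3}\ud\ell .
\]
On $(-1,1)$ the two integrals are equal, because $h=0$. The boundary values of $\arg F$ are therefore $-\pi/3$ on $(-\infty,-1)$, $-\pi/6$ on $(-1,1)$, and $0$ on $(1,\infty)$. A bounded harmonic function is determined by its boundary values almost everywhere. Hence
\[
F(z)=\|\ell\|\,(z-1)^{-1/6}(z+1)^{-1/6},
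\]
where $\|\ell\|$ is the total mass. Expanding at infinity gives
\[
\int u^{2k}\ud\ell=\|\ell\|\frac{(2k)!\,(1/6)_k}{k!\,(1/3)_{2k}}=\|\ell\|\frac{(1/2)_k}{(2/3)_k}.
\]
These are the moments of a beta law. In all cases, then, $\ell=c_1'(1-u^2)^{-5/6}\ud u$ for some $c_1'\ge0$.

\smallskip\noindent
{\bf Step 5} (The interior). Take $\phi=0$ in \eqref{dual}. On $(-1,1)\times(0,\infty)$ the measure $\nu$ has the density $p$ of \eqref{pg}, with $c_1'$ in place of $c_1$. The $v$-marginal of this part of $\nu$ is
\[
n_0(v)=\int\!\!\int_0^{1-z}K(s,v)\ud s\ud\ell(z)=\frac1{\Gamma(1/3)}\int\!\!\int_{v^3/(9(1-z))}^\infty t^{-2/3}e^{-t}\ud t\ud\ell(z).
\]
In particular $n_0(0+)=\|\ell\|$. Differentiate and substitute $w=2/(1-z)$. With constants $C,C',c_0'$,
\begin{align*}
\Phi(v):=-n_0'(v)&=C\int_{-1}^1(1-z^2)^{-5/6}(1-z)^{-1/3}e^{-v^3/(9(1-z))}\ud z\\
&=C'\int_1^\infty(w-1)^{-5/6}e^{-wv^3/18}\ud w=c_0'\,v^{-1/2}e^{-v^3/18}.
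\end{align*}
The identity $\int_0^\infty\Phi\ud v=\|\ell\|$ reads $\frac13c_0'18^{1/6}\Gamma(\frac16)=c_1'\sqrt\pi\,\Gamma(\frac16)/\Gamma(\frac23)$. Hence $c_1'/c_1=c_0'/c_0$.

\smallskip\noindent
{\bf Step 6} (The stretched molecules). Let $\tilde g$ be the part of $\nu$ on $\{u=1,\ v>0\}$. Test \eqref{bar} with functions of $v$ supported in $(0,\infty)$. By Step 1, $(n_0+\tilde g)'+v^2\tilde g$ is a constant distribution. The constant is zero, since $n_0+\tilde g$ and $v^2\tilde g$ have finite mass. Thus $\tilde g$ is a function, continuous on $[0,\infty)$, and
\begin{equation}\label{ode}
\tilde g'+v^2\tilde g=\Phi .
\end{equation}
The definition of $\ell$ gives $\|\ell\|=n_0(0+)+\tilde g(0)$, so $\tilde g(0)=0$. Solving \eqref{ode} gives $\tilde g=(c_0'/c_0)\,g$.

The substitution $z=vt$ in \eqref{pg} yields
\[
\int_0^\infty v^kg\ud v=\frac{c_0}3\,18^s\,\Gamma(s)\,J_s,\qquad s=\frac{2k+3}6 .
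\]
Hence $\int\tilde g=c_0'\sqrt{2\pi}\,J_{1/2}$. Also $\int n_0=\int v\Phi=c_0'\sqrt{2\pi}$. These two masses add up to $1/2$, so $c_0'=c_0$. This proves $\nu=\nu_*$ and gives the mass of the walls. Finally, use \eqref{bar} with $f=uv$ and with $f=u^2/2$, together with \eqref{ode}:
\[
\frac12\int v^2\ud\nu=2\int_0^\infty v^2g=2\int_0^\infty\Phi=\sigma_1,\qquad
\int uv\ud\nu=2\int_0^\infty vg=\sigma_2 .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{proof}

\subsection{Proof of Theorem \ref{unif}}

Take $Q$ from Lemma \ref{gram}, and put $q=Q/(Q+\varepsilon)\in[0,1)$. Then
\begin{equation}\label{log}
\cL\log(Q+\varepsilon)=2(\Lambda-\lambda)q+\frac{2\cI(\Lambda)-|x|^2}{\varepsilon}(1-q)-\frac{4|Px|^2}{(Q+\varepsilon)^2},
\end{equation}
and the mean of the left side is zero.

For the upper bound take $\Lambda=\Lambda_\kappa$ and $\varepsilon=1/(8n\Lambda)$. Then \eqref{log} gives $\av{\lambda q}\le\Lambda+1/(2\varepsilon)=(4n+1)\Lambda$. By Lemma \ref{gram}, $q\ge1/2$ where $|x|\ge1/2$. Elsewhere $\lambda\le\omega(1/2)$. This proves the upper bound in \eqref{two}.

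For the lower bound choose $\Lambda$ with $\cI(\Lambda)=1$, and take $\varepsilon=2/\Lambda$. Now $P\le\Id$, so $|Px|^2\le Q$. The right side of \eqref{log} is at least
\[
-2\lambda+\Lambda\Big(2q+\frac{1-q}2-2q(1-q)\Big)\ge-2\lambda+\frac{15}{32}\Lambda .
\]
Hence $\av\lambda\ge\Lambda/5$. Lemma \ref{gram} gives $\Lambda_\kappa\le(2n+1)\Lambda$, and \eqref{two} follows.

For the FENE law, $\av\lambda\ge b$ and $\omega(1/2)=4b/3$. Clearly $\Lambda_P\ge\max(\Lambda_\kappa,b)$. If $\Lambda_P\ge(2n+1)\Lambda_\kappa$, then $2\cI(\Lambda_P)\le1/2$, and so $\Lambda_P\le2b$. Combining these facts with \eqref{two} proves the last assertion. \qed

\medskip
We record a consequence. Suppose that $A$ has imaginary spectrum and that its largest Jordan block has size $k$. Then $|e^{tA}|^2\asymp1+t^{2k-2}$. For $\kappa=WA$ this gives $\cI(\Lambda)\asymp\Lambda^{-1}+W^{2k-2}\Lambda^{1-2k}$, and therefore
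\begin{equation}\label{order}
\av\lambda\asymp W^{(2k-2)/(2k-1)}\qquad(W\ge1).
\end{equation}

\subsection{Proof of Theorem \ref{shear}}

{\bf Step 1} (Compactness). By \eqref{gie},
\begin{equation}\label{sh}
S_{12}=\tfrac12\gamma\av{x_2^2},\qquad S_{11}=\gamma\av{x_1x_2},\qquad S_{ij}=0\quad(i,j\ge2).
\end{equation}
In particular $\av{\lambda x_j^2}=1$ for $j\ge2$. If $n=3$, the symmetry $x_3\mapsto-x_3$ gives $S_{13}=0$.

Let $\nu_\gamma$ and $m_\gamma$ be the images of $\psi_\kappa\ud x$ and $\gamma^{-2/3}\lambda\psi_\kappa\ud x$ under the map $x\mapsto(u,v)=(x_1,\gamma^{1/3}x_2)$. By \eqref{order}, the mass of $m_\gamma$ is bounded. For $f\in C^2(\R^2)$, Lemma \ref{basic} gives
\begin{equation}\label{barg}
\int\big(vf_u+f_{vv}+\gamma^{-2/3}f_{uu}\big)\ud\nu_\gamma=\int(uf_u+vf_v)\ud m_\gamma .
\end{equation}
The choice $f=v^6$ gives $\int v^6\ud m_\gamma=5\int v^4\ud\nu_\gamma$. The choice $f=uv^3$ then gives
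\[
\int(v^4+6uv)\ud\nu_\gamma=4\int uv^3\ud m_\gamma\le C\Big(\int v^4\ud\nu_\gamma\Big)^{1/2}.
\]
Hence $\int v^4\ud\nu_\gamma$ and $\int v^6\ud m_\gamma$ are bounded.

\smallskip\noindent
{\bf Step 2} (Passage to the limit). Let $(\nu,m)$ be a limit point of $(\nu_\gamma,m_\gamma)$. By \eqref{taut} and \eqref{sh},
\[
\int(1-u^2)\ud m_\gamma=\gamma^{-2/3}\big(\av{\lambda(1-|x|^2)}+n-1\big)\to0 .
\]
So $m$ is carried by $\{|u|=1\}$. Passing to the limit in \eqref{barg} gives \eqref{bar} for $f\in C_c^\infty(\R^2)$. By truncation and mollification it holds for all admissible $f$. Proposition \ref{key} shows that $\nu=\nu_*$, so the whole family converges. The fourth moment bound gives convergence of the second moments, and \eqref{sh} then gives the stresses.

Finally, if $n=3$, the test function $x_1x_2x_3^2$ gives $\gamma\av{x_2^2x_3^2}\le4\av{\lambda x_3^2}+2=6$. Thus $\av{v^2x_3^2}\to0$. Since $\nu_*\{v=0\}=0$, it follows that $x_3\to0$ in probability. \qed

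\subsection{Proof of Theorem \ref{all}}

{\bf Step 1} (Nilpotent gradients). If $A^2=0$, then $A$ has rank one and equals $|A|\,e_1\otimes e_2$ in a suitable orthonormal basis. This proves (iii).

In case (ii), choose an orthonormal basis in which $A$ is strictly upper triangular, with $A_{12},A_{23}>0$. Put
\[
\tau=(W^2A_{12}A_{23})^{2/5}=|\kappa^2|^{2/5},\qquad
D_W=\operatorname{diag}\Big(1,\frac\tau{WA_{12}},\frac{\tau^2}{W^2A_{12}A_{23}}\Big).
\]
Then \eqref{scal} holds with
\begin{equation}\label{rank2}
D=e_1\otimes e_1,\qquad A_\infty=e_1\otimes e_2+e_2\otimes e_3,\qquad\Sigma=e_3\otimes e_3 .
\end{equation}
These matrices satisfy observability and the hypothesis of Lemma \ref{scaling}(d). So $\pi_W$ converges to the unique invariant law $\pi$, and $S/\tau\to\sigma_3\,e_1\otimes e_1$ with $\sigma_3=\int z_1z_2\ud\pi$. By \eqref{taut} and \eqref{order}, $\sigma_3>0$.

\smallskip\noindent
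{\bf Step 2} (Growth rate when $a=a(A)>0$). Apply Lemma \ref{scaling} with $\tau=W$ and $D_W=\Id$, along a sequence for which $\pi_W\to\pi$. Here $\Sigma=0$, so $V^z_s=e^{sA}z$. By the Jordan form, for each $z$ we have $\rho^z_s\asymp(1+s)^ke^{\chi s}$, with an integer $k=k(z)\ge0$ and a rate $\chi=\chi(z)\in[0,a]$. Letting $s\to\infty$ in Lemma \ref{scaling}(c) gives
\begin{equation}\label{rate}
\av\lambda/W\to\int\chi\ud\pi\le a .
\end{equation}

To prove equality, take a unit vector $w\in\mathbb C^n$ with $A^Tw=\mu w$ and $\operatorname{Re}\mu=a$. We claim that $W|w\cdot x|^2\to\infty$ in probability. We have
\[
\sqrt We^{-\mu s}\,w\cdot V_s=\sqrt W\,w\cdot Z_0+\sqrt2\int_0^se^{-\mu r}\rho_r\,w\cdot\mathrm dB_r .
\]
By Lemma \ref{scaling}(b), replacing $\rho$ by $\rho^{Z_0}$ changes the right side by $o(1)$ in mean square. Given $Z_0=z$, the modified last term is a centered complex Gaussian variable with mean square
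\[
\varsigma_s(z)^2=2\int_0^se^{-2ar}(\rho^z_r)^2\ud r .
\]
It lies in a given disc of radius $L$ with probability at most $2L/\varsigma_s(z)$. Since $V_s/\rho_s$ has law $\psi_\kappa$, we obtain for all $L,s>0$
\[
\limsup\mathbb P\big(\sqrt W|w\cdot x|\le L\big)\le\int\min\Big(1,\frac{4Le^{-as}\rho^z_s}{\varsigma_s(z)}\Big)\ud\pi(z).
\]
As $s\to\infty$ the integrand tends to zero. The decay is exponential if $\chi(z)<a$, and of order $s^{-1/2}$ if $\chi(z)=a$. This proves the claim.

Put $q=W|w\cdot x|^2/(1+W|w\cdot x|^2)$, so that $q\to1$ in probability. A direct computation gives
\[
\cL\log\big(|w\cdot x|^2+W^{-1}\big)\ge2(aW-\lambda)q-4Wq(1-q).
\]
Taking the mean yields $\av\lambda\ge aW-o(W)$. With \eqref{rate} and \eqref{taut}, we conclude that $\tr S\sim aW$ and that $\chi=a$ almost everywhere for $\pi$.

\smallskip\noindent
{\bf Step 3} (The limit law when $a>0$). If $\chi(z)=a$, then $e^{sA}z=s^ke^{as}(y(s)+o(1))$, where $y(s)=e^{s(A-a)}y_0$ and $y_0\in E\setminus\{0\}$. The vector $y(s)$ is bounded and stays away from $0$. It follows that $\rho^z_s=s^ke^{as}(\|y(s)\|_A+o(1))$. Thus $Z^z_s$ approaches the set $\mathcal C=\{y\in E:\|y\|_A=1\}$. By invariance, $\pi(\mathcal C)=1$.

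On $\mathcal C$ the motion is $y\mapsto e^{sA}y/\|e^{sA}y\|_A$. If $E$ is a line, evenness gives $\pi=\pi_A$. If $E$ is the plane of a complex pair, $\mathcal C$ is a single periodic orbit, and again $\pi=\pi_A$.

In the remaining case $A$ is diagonalizable with eigenvalues $a,a,-2a$, and $\mathcal C$ is the unit circle of $E$. Let $\Pi$ be a $2\times3$ matrix with orthonormal rows such that $\Pi A=a\Pi$. It is injective on $E$. Let $(r,\theta)$ be the polar coordinates of $\Pi x$. Let $\zeta=w_3\cdot x$, where $w_3$ is a unit eigenvector of $A^T$ for $-2a$. Testing with $\zeta^2$ and $\zeta^4$ gives
\[
\av{\lambda\zeta^4}\le3\av{\zeta^2}\le\frac3{2aW}.
\]
Choose $r_0>0$ so small that $r>r_0$ on $\mathcal C$, and that $\zeta$ stays away from $0$ on $\{r\le r_0,\ |x|\ge1/2\}$. Then $\av{(1+\lambda)\mathbf 1_{\{r\le r_0\}}}\to0$. Let $\phi(r)$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[r_0,\infty)$. For smooth periodic $h$,
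\[
\cL(\phi h)=\big[(aW-\lambda)r\phi'+\phi''+\phi'/r\big]h(\theta)+\phi\,h''(\theta)/r^2 .
\]
The choice $h=1$ shows that $W\av{r\phi'}\to0$. For general $h$ we then get $\int h''(\theta)r^{-2}\ud\pi=0$. So the image of $\pi$ on the ellipse $\Pi\mathcal C$ is proportional to $r^2\ud\theta$, that is, to the area swept out. Linear maps preserve ratios of areas, so $\pi$ is uniform on $\mathcal C$.

In each case the limit point is $\pi_A$. Lemma \ref{scaling}(c) gives the stress, and (i) is proved.

\smallskip\noindent
{\bf Step 4} (Bounded flows). In case (iv), $\av\lambda$ is bounded by \eqref{order}, and hence so is $S$. Let $n=2$, and let $\pi$ be a limit point of $\psi_\kappa$. Dividing $\av{\cL f}=0$ by $W$ shows that $\pi$ is invariant under $e^{sA}$. It is therefore carried by $\{H\le1\}$, and it is determined by the law $\varpi$ of $H$. Testing with a primitive of $G\in C^1(\R)$, evaluated at $H$, gives
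\begin{equation}\label{ell}
\av{(1+\alpha-\lambda H)\,G(H)+2(x_1^2+\alpha^2x_2^2)\,G'(H)}=0 .
\end{equation}
The mean of $2(x_1^2+\alpha^2x_2^2)$ on the orbit $\{H=h\}$ is $(1+\alpha)h$. Hence $|\int hG'\ud\varpi|\le C\sup|G|$, which excludes an atom of $\varpi$ at $1$. If $G$ is supported in $(-\infty,1)$, we can pass to the limit in \eqref{ell} and get
\[
\int\big[(1+\alpha)(hG)'-\bar\lambda\,hG\big]\ud\varpi=0 .
\]
Concentrating $G$ at $0$ excludes an atom there. On $(0,1)$ we obtain $(1+\alpha)\varpi'+\bar\lambda\varpi=0$. This is the stated formula for $\pi$, because the area of $\{H<h\}$ is proportional to $h$. For \eqref{fene}, $\bar\lambda(h)=b\,[(1-h)(1-h/\alpha)]^{-1/2}$, and the integral is elementary.

If $\alpha=1$, then $\kappa$ is antisymmetric, $\psi_\kappa=\psi_0$ and $S=0$. Let $\alpha>1$, and let $\tilde m$ be a limit point of $\lambda\psi_\kappa\ud x$ on $\overline\Omega$. It equals $\lambda\pi$ in $\Omega$. By \eqref{ell} with $G$ supported in $(1,\infty)$, it does not charge $\{H>1\}$. So $\tilde m-\lambda\pi$ is carried by $\{\pm e_1\}$. By \eqref{ell} with $G=1$, $\int H\ud\tilde m=1+\alpha$. This gives the limit of $S$. \qed

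\subsection{Proof of Theorem \ref{chain}}

Put $T=S+N\,\Id$ and $\mathsf C=\sum_{i,j}(R^{-1})_{ij}\av{x^i\otimes x^j}$. Both matrices are positive semidefinite, and $|\mathsf C|\le C$. Testing with the entries of $\sum(R^{-1})_{ij}x^i\otimes x^j$ gives $S=\sym(\kappa\mathsf C)$. Thus
\[
T_{jj}=N\ \ (j\ge2),\qquad T_{12}=\tfrac12\gamma\mathsf C_{22},\qquad T_{11}=N+\gamma\mathsf C_{12}.
\]
The Cauchy--Schwarz inequality gives $T_{12}^2\le NT_{11}$ and $T_{11}\le N+C(\gamma T_{12})^{1/2}$. Together these imply both upper bounds. They also give $\sum_i\av{\lambda_i}\le N\omega(1/2)+4\tr T\le C\gamma^{2/3}$.

Let $y_i$ be the second component of $x^i$, and let $Q=\sum(R^{-1})_{ij}y_iy_j$. Then
\[
\cL_N(Q+\varepsilon)^{1/2}=\Big(N-\sum_i\lambda_iy_i^2\Big)(Q+\varepsilon)^{-1/2}-Q\,(Q+\varepsilon)^{-3/2}.
\]
Taking the mean and using $|y_i|\le CQ^{1/2}$, we get
\[
(N-1)\av{(Q+\varepsilon)^{-1/2}}\le C\sum_i\av{\lambda_i|y_i|}\le C\Big(T_{22}\sum_i\av{\lambda_i}\Big)^{1/2}\le C\gamma^{1/3}.
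\]
By Jensen's inequality and $\varepsilon\to0$, $\mathsf C_{22}=\av Q\ge C^{-1}\gamma^{-2/3}$. Hence $T_{12}\ge C^{-1}\gamma^{1/3}$, and $T_{11}\ge T_{12}^2/N$ completes the proof. \qed

\section{Final comments}

Theorems \ref{shear} and \ref{all} answer the fast flow question of \cite{cp} at leading order, with one exception. For three-dimensional flows with spectrum $\{0,\pm i\beta\}$ we have proved only that the stress stays bounded, and we have not identified the limit distribution. Whenever the stress grows, its leading term depends on the spring only through the maximal length. The constant $\sigma_3$ is characterized by \eqref{lim}, but we have no closed formula for it.

Lemma \ref{scaling} also covers the passage from shear to extension. Take $n=2$ and $\kappa=\gamma\,e_1\otimes e_2+\theta\gamma^{1/3}e_2\otimes e_1$, with $\theta\in\R$ fixed. Choose $\tau=\gamma^{2/3}$ and $D_W=\operatorname{diag}(1,\gamma^{-1/3})$. The lemma shows that $\gamma^{-2/3}S_{11}$ converges to a function of $\theta$ which is independent of the spring law and equals $\sigma_2$ at $\theta=0$.

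All our limits are taken for a fixed molecule, and we give no rates of convergence. In particular, Theorem \ref{chain} fixes the ultimate exponents for each chain, but it does not exclude other power laws in an intermediate range of shear rates when $N$ is large. Finding the prefactors for chains, and the first correction to Theorem \ref{shear}, are natural next problems.

\end{document}
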